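\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\uni}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PR}{\mathrm{Pr}^{\mathrm{L}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Frame Algebras and Tannaka Duality for Stable Infinity-Categories}
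\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iwanari's theorem that the fine Tannakian
infinity-categories over a field of characteristic zero are exactly the
categories of quasi-coherent complexes on quotients of derived affine schemes
by pro-reductive groups. The proof constructs the frame bundle of a
wedge-finite object and reduces the theorem to two elementary facts about
determinants. It also yields the universal property of the derived category of
representations of a general linear group.
\end{abstract}

\maketitle

\section{Introduction}

Classical Tannakian theory \cite{Sa}, \cite{DM}, \cite{D1} recognizes
categories of representations among abelian tensor categories. In
characteristic zero, Deligne showed that the vanishing of exterior powers can
take the place of a fiber functor. Iwanari \cite{Iw} found a theorem of this
kind for stable $\infty$-categories. It assumes no $t$-structure, and for that
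reason it applies to categories of mixed motives. The aim of this paper is to
give a simpler proof of it.

Let $k$ be a field of characteristic zero. By a {\it tensor $\infty$-category}
we mean a $k$-linear stable presentably symmetric monoidal $\infty$-category,
that is, an object of $\CAlg(\PR_k)$. A {\it tensor functor} is a morphism in
$\CAlg(\PR_k)$; in particular it preserves colimits. The next two definitions
are from \cite{Iw}.

\begin{Definition}
For an object $V$ of a tensor $\infty$-category, let $\wedge^nV$ be the image
of the antisymmetrizing idempotent of $V^{\otimes n}$ in the homotopy category.
The object $V$ is {\it wedge-finite of dimension $d$} if
$\wedge^{d+1}V\simeq0$ and $\det V:=\wedge^dV$ is invertible.
\end{Definition}

Such an object has a dual $V^\vee$. We do not assume this; it is part of
Theorem~\ref{functor}.

\begin{Definition}
A tensor $\infty$-category is {\it fine} if its unit is compact and there is a
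small family $\{V_\alpha\}$ of wedge-finite objects such that the finite tensor
products of the $V_\alpha$ and the $V_\alpha^\vee$ generate it under colimits
and shifts. The $V_\alpha$ are then called {\it wedge-finite generators}.
\end{Definition}

\begin{Theorem}[Characterization theorem, {\cite[Theorems 1.5, 4.1, 4.5]{Iw}}]
\label{main}
For a tensor $\infty$-category $\CC$ the following are equivalent:
\begin{enumerate}
\item $\CC$ is fine.
\item There is an equivalence of tensor $\infty$-categories
$\CC\simeq\QC([\Spec A/G])$, where $A$ is a commutative differential graded
$k$-algebra and $G$ is a pro-reductive group acting on $\Spec A$.
\end{enumerate}
Given wedge-finite generators of dimensions $d_\alpha$, one can take
$G=\prod_\alpha\GL_{d_\alpha}$ in \textup{(2)}. If \textup{(2)} holds with $G$
of finite type, then one wedge-finite generator suffices.
\end{Theorem}

The hard part is to attach to a wedge-finite object $V$ a tensor functor from
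$\Rep(\GL_d):=\QC(B\GL_d)$ to $\CC$ which sends the standard representation $K$
to $V$. Such a functor involves infinitely many coherences. Iwanari obtains
them by presenting $\Rep(\GL_d)$ by generators and relations. He identifies the
free tensor $\infty$-category on one object using a model category of symmetric
sequences, localizes it with the help of the Littlewood--Richardson rule,
identifies the result by Schur--Weyl duality, and inverts the determinant using
Robalo's theory \cite{Ro}. He then treats families of generators by the
K\"unneth theorem of \cite{BFN}, a continuity lemma and transfinite induction.
We know of no other proof in the literature.

None of these steps is needed below. If $V$ is a vector bundle on a scheme $X$,
the map $X\to B\GL_d$ comes from writing $X$ as the quotient of the frame
bundle of $V$. Imitating this, we form a commutative algebra
$P=\Sym(V\otimes K^\vee)[\det^{-1}]$ in $\CC\otimes_k\Rep(\GL_d)$. Taking free
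modules gives two tensor functors
\[
\CC\xrightarrow{\ \Phi\ }\Mod_P\bigl(\CC\otimes_k\Rep(\GL_d)\bigr)
\xleftarrow{\ \Psi\ }\Rep(\GL_d),
\]
whose coherences exist for formal reasons. We show that $\Phi$ is an
equivalence, so that $\Phi^{-1}\Psi$ is the required functor. This can be
checked in homotopy categories, and there a short lemma on Young symmetrizers
reduces it to the case $V=k^d$. What remains is Cramer's rule, and the fact
that a polynomial function of a matrix satisfying
$\phi(gx)=\det(g)^n\phi(x)$ is a multiple of $\det^n$. A family of generators
is handled by tensoring the algebras $P$ together.

The following theorem is the main step in \cite{Iw}. We do not use it, but it
is a quick consequence of the construction.

\begin{Theorem}[Universal property, {\cite[Theorem 3.1]{Iw}}]
\label{universal}
For every tensor $\infty$-category $\CC$, evaluation at $K$ is a homotopy
equivalence from the space of tensor functors $\Rep(\GL_d)\to\CC$ to the
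$\infty$-groupoid of wedge-finite objects of dimension $d$ in $\CC$.
\end{Theorem}

Several ingredients come from the theory of ordinary tensor categories. The
passage from a torsor to a tensor functor is classical \cite{Sa}, and the idea
of trivializing an object over a universal algebra is Deligne's
\cite[Section 7]{D1}. Brandenburg proved Cramer's rule in tensor categories and
constructed the universal trivializing algebra of a locally free object
\cite[4.9.7, 4.9.11]{Br}. Closest to our method is the work of Sch\"appi
\cite[Section 4]{Sch}, who uses torsors to show that quasi-coherent sheaves on
$B\GL_d$ classify the objects which become free of rank $d$ over a faithfully
flat algebra. The content of Lemma~\ref{transfer} is classical
(cf.\ \cite[Section 1]{D2}) and also underlies \cite[Section 3]{Iw}. For
relatives of the two theorems among ordinary categories, see O'Sullivan
\cite{OS}, Baez--Trimble \cite{BT} and Coulembier \cite{Co}. Tannakian theorems
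for stable $\infty$-categories with $t$-structures are proved in \cite{DAG8}
and \cite{NTV}.

Our contribution is to replace flatness and descent by a direct computation of
the invariants of $P$, and to obtain the coherent functor by inverting $\Phi$.
The remaining steps are formal and follow the same lines as \cite{Iw}. They are
the standard Lemma~\ref{affine} and the implication (2)$\Rightarrow$(1). We
prove them as well, so that no result of \cite{Iw} is assumed.

Section 2 collects the formal preliminaries. Section 3 constructs the tensor
functor and is the core of the paper. Section 4 deduces Theorems~\ref{main}
and~\ref{universal}.

\vspace{2mm}

{\it Convention and notation.}
A full stable subcategory is {\it localizing} if it is closed under small
coproducts, hence under colimits and retracts. A collection of objects
{\it generates} if it lies in no proper localizing subcategory. It
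{\it $\otimes$-generates} if its finite tensor products, including the unit
$\uni$, generate. We write $\Hom$ for morphisms in the homotopy category, which
is $k$-linear and idempotent complete.

We use the general theory of algebras, modules and tensor products of
presentable $\infty$-categories from \cite[Chapters 3, 4]{HA}. The free
commutative algebra on $X$ is $\Sym(X)=\bigoplus_m\Sym^mX$. Since $k$ has
characteristic zero, $\Sym^mX$ is the image of the symmetrizing idempotent of
$X^{\otimes m}$, and commutative algebras in $\Mod_k$ are modelled by
(unbounded) commutative differential graded algebras.

From representation theory we use three textbook facts.
\begin{itemize}
\item[(R1)] Representations of a pro-reductive group over $k$ are semisimple
\cite[Section 2]{DM}.
\item[(R2)] If $W$ is a faithful finite dimensional representation of a
reductive algebraic group, then every irreducible representation is a summand
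of some $W^{\otimes r}\otimes(W^\vee)^{\otimes s}$ \cite[Section 2]{DM}.
\item[(R3)] For a Young tableau with $m$ boxes, let $a\in k[\Sigma_m]$ be the
sum of its row permutations and $b$ the signed sum of its column permutations.
Then $ba$ is a nonzero multiple of an idempotent, and every simple right
$k[\Sigma_m]$-module is isomorphic to $ba\,k[\Sigma_m]$ for some tableau
\cite[Theorem 4.3]{FH}.
\end{itemize}

\section{Preliminaries on quotient stacks and invariants}

Throughout this section $G$ is a pro-reductive group over $k$.

\subsection{Quotient stacks}
An action of $G$ on $\Spec A$ is a simplicial derived affine scheme
$\Spec A^\bullet$ with $A^0=A$, together with a map to the nerve
$[n]\mapsto G^n$ whose naturality squares are cartesian. The stack
$[\Spec A/G]$ is its geometric realization, so that
\[
\QC([\Spec A/G])=\varprojlim_{[n]\in\Delta}\Mod_{A^n},\qquad
\Rep(G):=\QC(BG)=\varprojlim_{[n]\in\Delta}\Mod_{\OO(G^n)}.
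\]
The cartesian condition says exactly that $A^\bullet$ is a commutative algebra
in $\Rep(G)$, which we again call $A$. A module in a limit of symmetric
monoidal $\infty$-categories is a compatible system of modules. Hence
\begin{equation}
\label{quotient}
\QC([\Spec A/G])\simeq\Mod_A(\Rep(G)).
\end{equation}
Ordinary representations of $G$ are the objects of $\Rep(G)$ concentrated in
degree zero.

\begin{Lemma}
\label{rep}
The unit of $\Rep(G)$ is compact, and the finite dimensional representations
generate. For an ordinary representation $W$, the mapping complex from $\uni$
to $W$ is the space of invariants $W^G$ in degree zero.
\end{Lemma}

\begin{proof}
Let $M=(M^n)$ be an object of $\Rep(G)$. Since $M^n\simeq M^0\otimes\OO(G^n)$,
the space $H_i(M):=H_i(M^0)$ is a representation of $G$, and $H_i(M^\bullet)$
is the standard complex computing its cohomology $H^*(G,H_i(M))$. By (R1) this
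cohomology vanishes in positive degrees. The mapping complex from $\uni$ to $M$
is the totalization of $M^\bullet$. Its spectral sequence is concentrated in
one column at $E_2$, and so converges \cite[Theorem 7.1]{Bo}. Thus
$\Hom(\uni[i],M)=H_i(M)^G$. Replacing $M$ by $W^\vee\otimes M$ gives
\[
\Hom(W[i],M)=(W^\vee\otimes H_i(M))^G
\]
for finite dimensional $W$. The right side commutes with coproducts in $M$, and
it vanishes for all $W$ and $i$ only if $M\simeq0$.
\end{proof}

\subsection{Invariants}
For a tensor $\infty$-category $\CC$, let $\CC_G=\CC\otimes_k\Rep(G)$ be the
coproduct in $\CAlg(\PR_k)$. Objects of $\CC$ and of $\Rep(G)$ keep their names
in $\CC_G$. The objects $C\otimes W$, with $C\in\CC$ and $W$ a finite
dimensional representation, generate $\CC_G$.

By Lemma~\ref{rep}, the right adjoint $M\mapsto M^G$ of $\Mod_k\to\Rep(G)$
preserves colimits. It is therefore $k$-linear, since $\Mod_k$ is generated by
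its unit. Tensoring the adjunction with $\CC$, we see that $\CC\to\CC_G$ has a
$\CC$-linear colimit-preserving right adjoint
\[
\CC_G\to\CC,\quad X\mapsto X^G,\qquad\text{with}\qquad
(C\otimes W)^G\simeq C\otimes W^G
\]
naturally in $C$ and $W$.

\subsection{Categories of modules}
The next lemma is well known; see \cite[Proposition 2.5]{Iw} or
\cite[Proposition 5.29]{MNN}.

\begin{Lemma}
\label{affine}
Let $F:\BB\to\CC$ be a tensor functor with right adjoint $R$. Suppose that both
units are compact, and that $\BB$ is generated by a set of dualizable objects
whose images generate $\CC$. Then $\CC\simeq\Mod_A(\BB)$ as tensor
$\infty$-categories, where $A$ is the commutative algebra $R(\uni)$.
\end{Lemma}

\begin{proof}
The generators $W$ and their images are dualizable, hence compact. The identity
$\Hom(W[i],RX)=\Hom(FW[i],X)$ then shows that $R$ is conservative and preserves
coproducts, hence colimits. The projection map $A\otimes B\to RF(B)$ is an
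equivalence for dualizable $B$, as both sides represent
$Y\mapsto\Map(F(Y\otimes B^\vee),\uni)$. So it is an equivalence for all $B$.

Consider the tensor functor $\Mod_A(\BB)\to\CC$,
$M\mapsto F(M)\otimes_{F(A)}\uni$. Its right adjoint lifts $R$, so it is
conservative and preserves colimits. On a free module $A\otimes B$ the unit of
this adjunction is the projection map. Free modules generate, so the unit is an
equivalence. By conservativity, so is the counit.
\end{proof}

\section{Frame algebras and representations of general linear groups}

In this section $\CC$ is an arbitrary tensor $\infty$-category. Our goal is the
following result.

\begin{Theorem}
\label{functor}
Let $\{V_\alpha\}$ be a small family of wedge-finite objects of $\CC$, of
dimensions $d_\alpha$. Put $G=\prod_\alpha\GL_{d_\alpha}$, and let $K_\alpha$
be the standard representation of the factor $\GL_{d_\alpha}$. There is a
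tensor functor $F:\Rep(G)\to\CC$ with $F(K_\alpha)\simeq V_\alpha$ for all
$\alpha$. In particular, wedge-finite objects are dualizable.
\end{Theorem}

An object of dimension $0$ is zero and contributes a trivial factor to $G$, so
we assume that all dimensions are positive.

\subsection{Reduction to vector spaces}
Here we work in the homotopy category. For a finite dimensional right
$k[\Sigma_m]$-module $N$ and an object $X$, put
\[
N(X)=N\otimes_{k[\Sigma_m]}X^{\otimes m},
\]
the image of the idempotent $\frac1{m!}\sum_\sigma\sigma^{-1}\otimes\sigma$ of
$N\otimes_kX^{\otimes m}$. This is additive in $N$. If $N=e\,k[\Sigma_m]$ for
an idempotent $e$, then $N(X)$ is the image of $e$ on $X^{\otimes m}$. A module
map $u:N\to N'$ induces a map $u_X:N(X)\to N'(X)$.

\begin{Lemma}
\label{transfer}
Suppose that $\wedge^{d+1}V\simeq0$. If $u_X$ is an isomorphism for the vector
space $X=k^d$, then $u_V$ is an isomorphism.
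\end{Lemma}

\begin{proof}
By Maschke's theorem, $u$ is the direct sum of an isomorphism and the zero map
$\ker u\to\operatorname{coker}u$. It is thus enough to show that $N(k^d)=0$
implies $N(V)\simeq0$, and we may take $N$ simple. By (R3), $N(X)$ is then the
image of $ba$ on $X^{\otimes m}$, for some tableau.

Suppose that the tableau has at most $d$ rows. Let $v_1,\ldots,v_d$ be the
basis of $k^d$, and let $x\in(k^d)^{\otimes m}$ be the basis tensor having
$v_j$ in the positions listed in row $j$. Row permutations fix $x$, and column
permutations send it to pairwise distinct basis tensors. So $bax\neq0$,
contrary to $N(k^d)=0$.

Hence the first column has at least $d+1$ boxes. Then $b$ is a multiple of the
antisymmetrizer of $d+1$ positions, which is zero on $V^{\otimes m}$.
\end{proof}

Write $\iota:\wedge^dX\to X^{\otimes d}$ and $\pi:X^{\otimes d}\to\wedge^dX$
for the inclusion and the projection.

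\begin{Lemma}
\label{cramer}
Let $V$ and $W$ be wedge-finite objects of dimension $d$.
\begin{enumerate}
\item The symmetry of $\det V\otimes\det V$ is the identity.
\item \textup{(Cramer's rule)} A map $f:V\to W$ is an isomorphism if
$\det f:=\wedge^df$ is one.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The object $\wedge^2(\wedge^dX)$ is the image of an idempotent of
$k[\Sigma_{2d}]$, and it vanishes for $X=k^d$. By Lemma~\ref{transfer} it
vanishes for $X=V$.

(2) Consider the composite
\[
\theta_X:X\otimes\wedge^dX\xrightarrow{\id\otimes\iota}X^{\otimes(d+1)}
\xrightarrow{\pi\otimes\id}\wedge^dX\otimes X.
\]
It is induced by the module map $e\,k[\Sigma_{d+1}]\to e'k[\Sigma_{d+1}]$,
$y\mapsto e'y$, where $e$ and $e'$ antisymmetrize the last and the first $d$
positions. For $X=k^d$ and $\omega=v_1\wedge\cdots\wedge v_d$ we have
$\theta_X(v_j\otimes\omega)=\frac{(-1)^{d-1}}{d}\,\omega\otimes v_j$. By
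Lemma~\ref{transfer}, $\theta_V$ and $\theta_W$ are isomorphisms. Now define
the adjugate of $f$ by
\begin{multline*}
g:W\otimes\det V\xrightarrow{\id\otimes\iota}
W\otimes V^{\otimes(d-1)}\otimes V\\
\xrightarrow{\id\otimes f^{\otimes(d-1)}\otimes\id}
W^{\otimes d}\otimes V\xrightarrow{\pi\otimes\id}\det W\otimes V.
\end{multline*}
The naturality of $\pi$ and $\iota$ gives
\[
g\circ(f\otimes\id)=(\det f\otimes\id)\circ\theta_V,\qquad
(\id\otimes f)\circ g=\theta_W\circ(\id\otimes\det f).
\]
So $g$ has a right inverse and a left inverse, and is an isomorphism. By the
first equation $f\otimes\id_{\det V}$ is an isomorphism. Since $\det V$ is
invertible, $f$ is an isomorphism.
\end{proof}

\subsection{The frame algebra}
Let $V\in\CC$ be wedge-finite of dimension $d$. In this subsection $G=\GL_d$,
with standard representation $K$. In $\CC_G$ put
\[
E=V\otimes K^\vee,\qquad L=\det V\otimes(\det K)^\vee .
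\]
The object $L$ is invertible. The {\it generic determinant} is the map
\[
\delta:L\xrightarrow{\iota\otimes\pi^\vee}
V^{\otimes d}\otimes(K^\vee)^{\otimes d}\simeq E^{\otimes d}
\longrightarrow\Sym^dE .
\]
We invert it as in the usual presentation
$\OO(\GL_d)=k[x_{ij},y]/(\det(x)y-1)$.

\begin{Definition}
\label{frame}
Let $S=\Sym(E\oplus L^{-1})$. The map
\[
t:\uni\simeq L\otimes L^{-1}\xrightarrow{\delta\otimes\id}
\Sym^dE\otimes L^{-1}\longrightarrow S
\]
determines a map of commutative algebras $\uni[t]:=\Sym(\uni)\to S$. The
{\it frame algebra} of $V$ is the pushout
\[
P=S\otimes_{\uni[t]}\uni\ \in\ \CAlg(\CC_G),
\]
where $\uni[t]\to\uni$ sends $t$ to $1$.
\end{Definition}

The map $E\to S\to P$ corresponds to a map of $P$-modules
$f:P\otimes V\to P\otimes K$.

\begin{Lemma}
\label{trivial}
The map $f$ is an equivalence.
\end{Lemma}

\begin{proof}
Work in $\Mod_P(\CC_G)$, and omit $P\otimes-$ from the notation. There $\delta$
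gives a map $\bar\delta:L\to\uni$. By its definition, $\bar\delta$ is the
transpose of $\det f=\pi\circ f^{\otimes d}\circ\iota$. The generator $L^{-1}$
of $S$ gives a map $\epsilon:L^{-1}\to\uni$. The relation $t=1$ says that
\[
\bar\delta\otimes\epsilon=\bar\delta\circ(\id_L\otimes\epsilon)
=\epsilon\circ(\bar\delta\otimes\id_{L^{-1}})
\]
is the canonical equivalence $L\otimes L^{-1}\simeq\uni$. Thus $\bar\delta$ has
a right inverse and, since $L^{-1}$ is invertible, a left inverse. So $\det f$
is an equivalence, and Lemma~\ref{cramer}(2) applies.
\end{proof}

\begin{Proposition}
\label{invariants}
The unit of $P$ induces an equivalence $\uni\simeq P^G$ in $\CC$.
\end{Proposition}

\begin{proof}
The unit $\uni\to P$ is obtained from $\uni[t]\to S$ by taking the cofibers of
multiplication by $t-1$. As $(-)^G$ is exact, it suffices to show that
$\uni[t]\to S^G$ is an equivalence.

By Lemma~\ref{cramer}(1), permutations act trivially on the tensor powers of
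$L$, and hence on those of $L^{-1}$. Therefore
\[
S\simeq\bigoplus_{m,n\ge0}S_{m,n},\qquad
S_{m,n}=\Sym^mE\otimes L^{\otimes-n}.
\]
Since $(-)^G$ is $\CC$-linear and commutes with images of idempotents,
\[
(\det V)^{\otimes n}\otimes S_{m,n}^G\simeq
\bigl(\Sym^mE\otimes(\det K)^{\otimes n}\bigr)^G\simeq N_{m,n}(V),
\]
where $N_{m,n}$ is the $\Sigma_m$-module
$\bigl((K^\vee)^{\otimes m}\otimes(\det K)^{\otimes n}\bigr)^G$. The action of
scalar matrices shows that $N_{m,n}=0$ unless $m=dn$.

Let $m=dn$. It remains to show that $t^n:\uni\to S_{m,n}^G$ is an equivalence.
After tensoring with $(\det V)^{\otimes n}$, this is the map
\[
(\det V)^{\otimes n}\xrightarrow{\iota^{\otimes n}}V^{\otimes m}
\xrightarrow{w\otimes-}N_{m,n}(V)
\]
induced by $\delta^n$, where $w\in N_{m,n}$ corresponds to
$\pi^{\otimes n}:K^{\otimes m}\to(\det K)^{\otimes n}$. In other words it is
$u_V$, for the module map
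\[
u:e\,k[\Sigma_m]\to N_{m,n},\qquad y\mapsto wy,
\]
where $e$ antisymmetrizes each of the $n$ blocks of $d$ positions. The map $u$
does not depend on $\CC$ or $V$. By Lemma~\ref{transfer}, we may therefore
assume that $\CC=\Mod_k$ and $V=k^d$.

In this case $\Sym(E)$ is the ring of polynomial functions of a $d\times d$
matrix $x$. The space $N_{m,n}(V)$ consists of the homogeneous polynomials
$\phi$ of degree $dn$ satisfying $\phi(gx)=\det(g)^n\phi(x)$ for $g\in\GL_d$,
and $u_V$ sends the generator $\omega^{\otimes n}$ of $(\det V)^{\otimes n}$ to
$\det(x)^n$. Setting $x=1$ shows that every such $\phi$ equals
$\phi(1)\det^n$. So $u_V$ is an isomorphism.
\end{proof}

\subsection{The tensor functor}

\begin{proof}[Proof of Theorem~\ref{functor}]
Put $G_\alpha=\GL_{d_\alpha}$, and let $P_\alpha\in\CAlg(\CC_{G_\alpha})$ be
the frame algebra of $V_\alpha$. Pull these algebras back to $\CC_G$, and let
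$P=\bigotimes_\alpha P_\alpha$ be their coproduct.

For a finite set $J$ of indices and objects $X_\alpha\in\CC_{G_\alpha}$, the
natural map
\[
\bigotimes_{\alpha\in J}X_\alpha^{G_\alpha}\longrightarrow
\Bigl(\bigotimes_{\alpha\in J}X_\alpha\Bigr)^G
\]
is an equivalence. Indeed, both sides preserve colimits in each variable, and
for $X_\alpha=C_\alpha\otimes W_\alpha$ this is the same statement about
ordinary representations. Take $X_\alpha=P_\alpha$ and pass to the filtered
colimit over $J$. Proposition~\ref{invariants} then gives $\uni\simeq P^G$.

Let $\DD=\Mod_P(\CC_G)$, and let
\[
\Phi:\CC\to\DD,\qquad\Psi:\Rep(G)\to\DD
\]
be the tensor functors given by $P\otimes-$. The right adjoint of $\Phi$ is
$M\mapsto M^G$, and the unit $C\to(P\otimes C)^G\simeq P^G\otimes C$ is an
equivalence. So $\Phi$ is fully faithful. Its essential image is thus a
localizing subcategory closed under tensor products. By Lemma~\ref{trivial} it
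contains
\[
\Psi(K_\alpha)\simeq\Phi(V_\alpha)\qquad\text{and}\qquad
\Psi(K_\alpha^\vee)\simeq
\Phi\bigl(\wedge^{d_\alpha-1}V_\alpha\otimes(\det V_\alpha)^{-1}\bigr),
\]
where we have used
$K_\alpha^\vee\simeq\wedge^{d_\alpha-1}K_\alpha\otimes(\det K_\alpha)^{-1}$.

A finite dimensional representation of $G$ factors through a finite product of
the $G_\alpha$. By (R2) and Lemma~\ref{rep}, the $K_\alpha$ and $K_\alpha^\vee$
therefore $\otimes$-generate $\Rep(G)$. So the essential image of $\Phi$
contains all objects $\Phi(C)\otimes\Psi(W)$, and these generate $\DD$. Hence
$\Phi$ is an equivalence, and $F=\Phi^{-1}\Psi$ is a tensor functor with
$F(K_\alpha)\simeq V_\alpha$.
\end{proof}

\section{Tannakian characterization}

\subsection{The characterization theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\CC$ be fine, with wedge-finite generators $V_\alpha$ of dimensions
$d_\alpha$. The group $G=\prod_\alpha\GL_{d_\alpha}$ is pro-reductive. The
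functor $F:\Rep(G)\to\CC$ of Theorem~\ref{functor} sends $K_\alpha$ to
$V_\alpha$ and $K_\alpha^\vee$ to $V_\alpha^\vee$. So the images of the finite
dimensional representations generate $\CC$. Lemmas~\ref{rep} and~\ref{affine}
and formula \eqref{quotient} give
\[
\CC\simeq\Mod_A(\Rep(G))\simeq\QC([\Spec A/G]).
\]

Conversely, suppose (2), so that $\CC\simeq\Mod_A(\Rep(G))$ by
\eqref{quotient}. The forgetful functor to $\Rep(G)$ is conservative and
preserves colimits. By adjunction and Lemma~\ref{rep}, the unit of $\CC$ is
compact, and the objects $A\otimes W$ with $W$ finite dimensional generate
$\CC$. They are wedge-finite because $A\otimes-$ is a tensor functor. So $\CC$
is fine. If $G$ is of finite type, choose a faithful $W$. By (R2),
$A\otimes W$ and its dual $\otimes$-generate $\CC$.
\end{proof}

\begin{Remark}
The construction is explicit. The functor $F$ is given by the associated bundle
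formula $F(W)=(P\otimes W)^G$. The algebra $A$, with its commutative structure,
is the image of $P$ under the right adjoint of $\Rep(G)\to\CC_G$. Geometrically,
it is the algebra of global functions on the frame bundle.
\end{Remark}

\subsection{The universal property}
We use one more general fact about modules. Let $T:\BB\to\CC$ be a tensor
functor and $P\in\CAlg(\BB)$. Then the space of extensions of $T$ to a tensor
functor $\Mod_P(\BB)\to\CC$ is the space of commutative algebra maps
$T(P)\to\uni$; see \cite[4.8.4.6, 4.8.5.21]{HA}.

\begin{proof}[Proof of Theorem~\ref{universal}]
For $d=0$ both spaces are contractible. Let $d\ge1$, put $G=\GL_d$, and fix a
wedge-finite object $V$ of dimension $d$. The homotopy fiber over $V$ is the
space $Z$ of pairs $(F,\varphi)$, where $F:\Rep(G)\to\CC$ is a tensor functor
and $\varphi:V\to F(K)$ is an equivalence. We must show that $Z$ is
contractible.

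Let $P$ be the frame algebra of $V$, and let $Z'$ be the space of tensor
functors $H:\Mod_P(\CC_G)\to\CC$ equipped with an equivalence
$H\Phi\simeq\id_\CC$. It is contractible, since $\Phi$ is an equivalence. We
claim that the map $Z'\to Z$, $H\mapsto(H\Psi,H(f))$, is a homotopy
equivalence. It suffices to compare the fibers over a given $F$.

Let $T:\CC_G\to\CC$ be the tensor functor determined by $\id_\CC$ and $F$. The
fiber of $Z'$ is the space of algebra maps $T(P)\to\uni$. By
Definition~\ref{frame}, this is the space of triples consisting of a map
$\varphi:V\to F(K)$, a map $\epsilon:T(L)^{-1}\to\uni$, and a path from
$\delta_\varphi\otimes\epsilon$ to the identity in $\Map(\uni,\uni)$. Here
$\delta_\varphi:T(L)\to\uni$ is the transpose of $\det\varphi$.

By Lemma~\ref{trivial}, $\varphi$ is an equivalence in any such triple.
Conversely, if $\varphi$ is an equivalence, then so is $\delta_\varphi$, and
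hence so is
\[
\delta_\varphi\otimes-:\Map(T(L)^{-1},\uni)\to\Map(\uni,\uni).
\]
The last two entries of the triple then form a contractible space. So the fiber
of $Z'$ is the space of equivalences $V\to F(K)$, which is the fiber of $Z$.
\end{proof}

\end{document}
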